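# Emergent Planck constant of a turbulent phase liquid

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much quantum uncertainty follows from a markovian Fokker–Planck equation in phase space. The liquid has a small isotropic diffusion $B$ and is stirred by an arbitrary time-dependent Hamiltonian with bounded second and third derivatives. We prove that, from any initial state, it satisfies the Robertson–Schrödinger relation, the entropic uncertainty relation and the quantum ground-state energy bound. The effective constant $\hbar/2$ first grows as $Bt$ and then stays at a level of order $B^{3/4}(\ln 1/B)^{-1/4}$, far above $B$. An explicit cooling flow shows that this order is optimal, logarithm included, for three or more degrees of freedom. For two degrees of freedom the power $3/4$ is optimal.

## I. Transport model

Let $z=(x,p)\in\mathbb R^{2n}$ be the phase vector, with $x$ and $p$ measured in the same units, and let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The phase liquid obeys

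$$\partial_tP+\operatorname{div}(bP)=\frac B2\,\Delta P,\qquad b=J\nabla H. \tag{1}$$

Equivalently, $P$ is the law of the process

$$dZ=b(Z,t)\,dt+\sqrt B\,dW, \tag{2}$$

where $W$ is a standard Brownian motion. We assume only the following.

- $H(z,t)$ is $C^3$ in $z$, and it and these derivatives are piecewise continuous in $t$.
- $\|\nabla^2H\|\le\Lambda$ and $\|\nabla^3H\|\le M$ everywhere.
- The initial law has finite second moments. It may be a Dirac mass.

Such $H$ are called admissible. Put

$$\beta=\frac{BM^2}{\Lambda^3},\qquad L=\ln\frac1\beta,\qquad \nu_*=\frac{B^{3/4}}{M^{1/2}\Lambda^{1/4}L^{1/4}}. \tag{3}$$

We write $\Delta x_j,\Delta p_j$ for standard deviations, $\operatorname{Ent}$ for differential entropy and $\rho$ for the density of $x$.

**Theorem 1.** *For $n\ge1$ and $\eta\in(0,1)$ there are $c,\beta_0>0$, depending only on $n$ and $\eta$, with the following property. Let $\beta\le\beta_0$, $T>0$ and*

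$$\frac\hbar2=(1-\eta)\min(BT,\;c\,\nu_*). \tag{4}$$

*Then for every admissible $H$ and every initial law, at time $T$:*

*(a) $\operatorname{Cov}Z_T+\frac{i\hbar}2J\ge0$. In particular $\Delta x_j\Delta p_j\ge\hbar/2$ for every $j$.*

*(b) $\operatorname{Ent}(x_j,p_j)\ge\ln(\pi e\hbar)$ for every $j$.*

*(c) $\sum_j(\Delta p_j)^2\ge\hbar^2\int|\nabla\sqrt\rho|^2dx$.*

*The same holds if $B$ in (2) is replaced by a continuous diffusion matrix $D(t)\ge B$.*

By subadditivity, (b) implies the entropic relation of Białynicki-Birula and Mycielski [2]. Part (c) gives the zero point energy. Take any mass $m$ and any potential $V$ for which the Schrödinger form is defined on $H^1$ and bounded below. With $\sqrt\rho$ as a trial function,

$$\Big\langle\frac{|p|^2}{2m}+V(x)\Big\rangle\ \ge\ \inf\operatorname{spec}\Big(-\frac{\hbar^2}{2m}\Delta+V\Big). \tag{5}$$

The right side is $n\hbar\omega/2$ for an oscillator, and minus the Rydberg energy for hydrogen. Here $V$ is an observable and need not be related to $H$.

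**Theorem 2.** *There are absolute constants $C,\beta_0$ such that, for $\beta\le\beta_0$ and each $T>0$, some admissible $H$ and some Dirac initial law give, at time $T$,*

$$\Delta x_1\Delta p_1\le\min(BT,\,C\nu_*)\quad(n\ge3),\qquad \Delta x_1\Delta p_1\le\min(BT,\,C\nu_*L^{1/4})\quad(n=2). \tag{6}$$

For $n\ge3$ the least attainable uncertainty is therefore of order $\min(BT,\nu_*)$ at all times.

Kamenshchikov [1] proposed that a minimal diffusion of the phase liquid produces uncertainty relations and a zero point energy, with $\hbar$ equal to twice that diffusion. His argument is a heuristic perturbation of a one-dimensional equation without Hamiltonian drift. Fürth's older relation [3] involves a diffusion velocity rather than a canonical momentum.

Two cases of (a) are classical, with $\hbar/2=BT$. For quadratic $H$ it follows from the invariance of the matrix inequality under linear symplectic maps [4, 5]. For $n=1$ it follows from entropy growth and Stam's inequality [6]. Theurel [7] has a related result for a measured system with one degree of freedom.

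For nonlinear flows with $n\ge2$, entropy can be moved from one conjugate pair to another. Without noise and without bounds on derivatives, Katok's approximation lemma leaves volume as the only obstruction. Updike, Bohlsen, Qin and Fisch [8] treat this extreme and the linear one, and leave the intermediate regime open.

The closest result is that of Hernández, Ranard and Riedel [9]. In their work $\hbar$ is given, and the initial law is a mixture of moderately squeezed Gaussian quantum states. They show that the solution stays within $L^1$ distance $O(t\hbar^2B^{-3/2})$ of such a mixture, for $B\lesssim\hbar$. They also show that $B\sim\hbar^{4/3}$ is the threshold for agreement with Lindblad dynamics [10]. Building an area $\hbar$ from a point takes time $\hbar/B$, and over that time their error is small only if $\hbar\ll B^{5/6}$. Theorem 1 needs no quantum initial state, has no error term, holds for all times and reaches the optimal scale.

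The Hamiltonian form of the drift is essential. The incompressible drift $\Lambda(-x_1,-p_1,x_2,p_2)$, written in the coordinates $(x_1,p_1,x_2,p_2)$, keeps $\Delta x_1\Delta p_1\le B/2\Lambda$ forever when started from a point. The level $\nu_*$ exceeds $B/\Lambda$ by the large factor $(\beta L)^{-1/4}$.

From now on the units of time and length are $1/\Lambda$ and $\Lambda/M$. Thus $\Lambda=M=1$ and $B=\beta$, and $B$ is assumed small.

## II. Clustering and uncertainty

We prove Theorem 1 by splitting the liquid into clusters, each having the required uncertainty. The picture of clusters with limited squeezing comes from [9]. Our clusters are exact conditional laws, given a fictitious observation. We estimate them by a conditional version of the Bobrovsky–Zakai filtering bound [11]. The resulting Riccati equation is of the kind known from continuous quantum measurement [12].

Let $\eta\le1/4$. Constants in this section depend on $n$ and $\eta$.

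Inequalities (a)–(c) survive mixing of laws. Indeed, covariance and entropy are concave, and the Fisher information $4\int|\nabla\sqrt\rho|^2$ is convex. This has two consequences.

First, a diffusion $D(t)\ge B$ adds an independent noise $\xi_t$ to (2). Given $\xi$, the process $Z-\xi$ solves (2) with the admissible Hamiltonian $H(z+\xi_t,t)$. So it suffices to treat $D=B$.

Second, we may condition on the state at any earlier time. So it suffices to treat a deterministic $Z_0$ and $T\le T_0$, where $T_0=cB^{-1/4}L^{-1/4}\le1/B$ is fixed below.

**The observation.** Put $K=\sqrt{L/B}$, so that $L\le K\le1/B$. With an independent Brownian motion $W'$, define

$$dY=Z\,dt+K^{-1/2}dW',\qquad d\hat Z=b(\hat Z,t)\,dt+2(dY-\hat Z\,dt),\qquad Y_0=0,\quad\hat Z_0=Z_0. \tag{7}$$

The path $\hat Z$ is a function of the path $Y=(Y_t)_{t\le T}$. Write $A=\nabla b(Z,t)$ and $\hat A=\nabla b(\hat Z,t)$.

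For a continuous martingale $X$, put $\tilde X_t=\int_0^te^{s-t}dX_s$. Suppose that $X$ is scalar and $d\langle X\rangle\le dt$. On $[j,j+1]$ we have $|\tilde X_t|\le|\int_0^te^{s-j}dX_s|$, and this martingale has bracket at most 4. The exponential martingale inequality gives

$$\mathbb P\Big(\sup_{t\le T}|\tilde X_t|>r\Big)\le2(1+T)e^{-r^2/8}. \tag{8}$$

Take $X=\sqrt B\,W-2K^{-1/2}W'$ and $\zeta=Z-\hat Z-\tilde X$. Then

$$\dot\zeta=b(Z,t)-b(\hat Z,t)-2\zeta-\tilde X,\qquad\text{so}\qquad \tfrac{d}{dt}|\zeta|\le-|\zeta|+2|\tilde X|.$$

Hence $\sup|Z-\hat Z|\le3\sup|\tilde X|$. Let $N$ be the symmetric matrix of martingales $N^{jk}_t=\int_0^t\partial_j\partial_kb(Z,s)\cdot dW$. Applying (8) to the components of $\sqrt K X$ and $N$, we obtain

$$\Gamma:=\sup_{t\le T}\big(\sqrt K\,|Z_t-\hat Z_t|+\|\tilde N_t\|\big),\qquad \mathbb P(\Gamma>r)\le CB^{-1}e^{-cr^2}. \tag{9}$$

**Shifting a cluster.** Fix a deterministic $C^1$ path $h$ with $h_0=0$. The pair $(Z+\varepsilon h,Y)$ solves the same system as $(Z,Y)$, except that the two drifts change by

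$$\varepsilon\dot h+b(z-\varepsilon h,t)-b(z,t)\qquad\text{and}\qquad-\varepsilon h.$$

These changes are bounded. By Girsanov's theorem, the law of the shifted pair has a density $\mathcal L_\varepsilon$ with respect to that of $(Z,Y)$, and all moments of $\mathcal L_\varepsilon$ are bounded for $|\varepsilon|\le1$. Since $\nabla^2b$ is bounded and continuous in $z$, Taylor expansion gives, in $L^1$,

$$\mathcal L_\varepsilon=1+\varepsilon S+\tfrac12\varepsilon^2(S^2+R-I)+o(\varepsilon^2).$$

Here, with all integrals over $[0,T]$,

$$S=\frac1{\sqrt B}\int(\dot h-Ah)\cdot dW-\sqrt K\int h\cdot dW',$$

$$I=\int\Big(\frac{|\dot h-Ah|^2}B+K|h|^2\Big)dt,\qquad R=\frac1{\sqrt B}\sum_{j,k}\int h_jh_k\,dN^{jk}.$$

The shift leaves $Y$ unchanged, so $\mathbb E[\mathcal L_\varepsilon|Y]=1$. Therefore $\mathbb E[S|Y]=0$ and $\mathbb E[S^2|Y]=\mathbb E[I-R|Y]$.

Let $f$ be smooth and bounded, with bounded derivatives. Differentiating the identity $\mathbb E[f(Z_T+\varepsilon h_T)|Y]=\mathbb E[f(Z_T)\mathcal L_\varepsilon|Y]$ and using the Cauchy–Schwarz inequality gives

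$$\big(\mathbb E[h_T\cdot\nabla f(Z_T)|Y]\big)^2\le\operatorname{Var}(f(Z_T)|Y)\;\mathbb E[I-R|Y]. \tag{10}$$

We estimate $I-R$ path by path. Put $u=\dot h-\hat Ah$. Since $\|A-\hat A\|\le\Gamma/\sqrt K$,

$$I\le\frac{1+\eta/2}B\int|u|^2+\Big(K+\frac{C\Gamma^2}{KB}\Big)\int|h|^2.$$

Since $dN=d\tilde N+\tilde N\,dt$, integration by parts gives

$$\sqrt B\,R=h_T\cdot\tilde N_Th_T+\int(h-2\dot h)\cdot\tilde Nh\,dt.$$

We have $|h_T|^2\le2\int|h||\dot h|$ and $|\dot h|\le|u|+|h|$. Consequently

$$|R|\le\frac\Gamma{\sqrt B}\int\big(5|h|^2+4|h||u|\big)\le\frac\eta{2B}\int|u|^2+C\Big(\frac\Gamma{\sqrt B}+\Gamma^2\Big)\int|h|^2.$$

By the choice of $K$, each of $\Gamma^2/KB$, $\Gamma/\sqrt B$ and $\Gamma^2$ is at most $K(1+\Gamma^2/L)$. With $B'=B/(1+\eta)$ we conclude that

$$I-R\le\int\Big(\frac{|u|^2}{B'}+C_1K\Big(1+\frac{\Gamma^2}L\Big)|h|^2\Big)dt,\qquad C_1\ge1. \tag{11}$$

By (9) we can fix a constant $C_2$ such that

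$$\theta:=1+\mathbb E\big[(\Gamma^2/L-C_2)_+\,\big|\,Y\big]\qquad\text{satisfies}\qquad\mathbb E(\theta-1)\le B^3. \tag{12}$$

Put $\kappa=C_1(1+C_2)K$. As $u$ is a function of $Y$, (10) and (11) give

$$\big(\mathbb E[h_T\cdot\nabla f(Z_T)|Y]\big)^2\le\theta\,\operatorname{Var}(f(Z_T)|Y)\int\Big(\frac{|u|^2}{B'}+\kappa|h|^2\Big)dt. \tag{13}$$

Apply (13) to countable dense families of $h$ and $f$, and use continuity. For almost every $Y$ it then holds simultaneously for all such $f$ and all $h\in H^1$ with $h_0=0$. We may now choose $h$ depending on $Y$.

**The shape of a cluster.** Let $\Sigma$ solve

$$\dot\Sigma=\hat A\Sigma+\Sigma\hat A^{\mathsf T}+B'-\kappa\Sigma^2,\qquad\Sigma_0=0. \tag{14}$$

Set $T_0=(\eta/\kappa B)^{1/2}$, so that $BT_0=c\nu_*$. Set $\nu(t)=(1-\eta)B't$. On $[0,T_0]$ we have $0\le\dot\nu\le B'-\kappa\nu^2$.

The Hamiltonian structure enters through the identity $\hat AJ+J\hat A^{\mathsf T}=0$. It shows that the Hermitian matrix $U=\Sigma+i\nu J$ satisfies

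$$\dot U=GU+UG^*+(B'-\kappa\nu^2)+i\dot\nu J,\qquad G=\hat A-\kappa\big(\tfrac12U-i\nu J\big).$$

The source term is nonnegative and $U_0=0$. Variation of constants gives

$$\Sigma+i\nu J\ge0. \tag{15}$$

In particular $\Sigma\ge0$. Its largest eigenvalue $\sigma$ obeys $\dot\sigma\le2\sigma+B-\kappa\sigma^2\le2$, so the solution exists on all of $[0,T]$.

Now write $\Sigma,\nu$ for the values at time $T$, and note that $\nu\ge BT/2$. For real vectors $v,w$, (15) gives

$$(v\cdot\Sigma v)(w\cdot\Sigma w)\ge\nu^2(v\cdot Jw)^2.$$

Take first $w=J^{\mathsf T}v$, and then $v=(\Sigma_{xx}^{-1}a,0)$, $w=(0,a)$. We find

$$B^2T/8\le\Sigma\le2T,\qquad\Sigma_{pp}\ge\nu^2\Sigma_{xx}^{-1}. \tag{16}$$

Given $v$, solve $\dot\lambda=-\hat A^{\mathsf T}\lambda+\kappa\Sigma_t\lambda$ with $\lambda_T=\Sigma^{-1}v$, and take $h_t=\Sigma_t\lambda_t$. Then $h_0=0$, $h_T=v$ and $u=B'\lambda$. Moreover

$$\frac d{dt}(\lambda\cdot h)=\frac{|u|^2}{B'}+\kappa|h|^2.$$

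So (13) becomes

$$\big(\mathbb E[v\cdot\nabla f(Z_T)|Y]\big)^2\le\theta\,(v\cdot\Sigma^{-1}v)\operatorname{Var}(f(Z_T)|Y). \tag{17}$$

**Summing the clusters.** Inequality (17) says that the conditional law of $Z_T$ has a density with Fisher matrix at most $Q^{-1}$, where $Q=\Sigma/\theta$. Each marginal has the same property with the corresponding block of $Q$. A law with this property has covariance at least $Q$, by the Cramér–Rao inequality. Its entropy is at least $\frac12\ln\det(2\pi eQ)$, by Stam's inequality [6].

Thus $\operatorname{Cov}Z_T\ge\mathbb E[\Sigma/\theta]$, and (15) gives

$$\operatorname{Cov}Z_T+i\nu\,\mathbb E[1/\theta]\,J\ge0.$$

By (15), the $(x_j,p_j)$ block of $\Sigma$ has determinant at least $\nu^2$. Hence

$$\operatorname{Ent}(x_j,p_j)\ge\mathbb E\ln(2\pi e\nu/\theta)\ge\ln(2\pi e\nu/\mathbb E\theta).$$

Finally let $\tau=\operatorname{tr}\Sigma_{pp}$. By (16), its values for different $Y$ differ by a factor of at most $16/B^2$. So (12) gives $\mathbb E[(\theta-1)\tau]\le16B\,\mathbb E\tau$, and

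$$4\int|\nabla\sqrt\rho|^2\le\mathbb E[\theta\operatorname{tr}\Sigma_{xx}^{-1}]\le\frac{1+16B}{\nu^2}\,\mathbb E\tau,\qquad\sum_j(\Delta p_j)^2\ge\mathbb E[\tau/\theta]\ge(1-16B)\,\mathbb E\tau.$$

For small $B$ these bounds give (a)–(c) with $\hbar/2=(1-3\eta)BT$. Renaming $\eta$ proves Theorem 1. ∎

## III. Turbulent cooling

We now prove Theorem 2. The choice $H=0$ gives $\Delta x_1\Delta p_1=BT$, so only the other bounds in (6) are needed.

It suffices to bound $\nabla^2H$ and $\nabla^3H$ by an absolute constant $C$. Indeed, passing to $H(z,t/C)/C$ slows the process and divides $B$ by $C$. We also let $H$ depend on random parameters independent of $W$. A bound on an averaged second moment then holds for at least one value of the parameters.

In this section physical coordinates carry a bar. The scaled coordinates are $z=\bar z/s$ with $s=B^{3/8}$, and their noise has amplitude $B^{1/8}$. The process starts at the origin. We act on a working pair $(x,p)$ and on a pair $(y,q)$ that absorbs entropy. Pairs that are not mentioned diffuse freely. The symbol $\|\cdot\|$ now means the $L^4$ norm.

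**Kicks.** Fixed affine symplectic maps are generated by Hamiltonians of degree at most two. We also need the kick

$$(p,q)\mapsto(p,q)+\nabla V(x,y), \tag{18}$$

where $V$ has bounded second and third derivatives. We realize it by squeezing, which magnifies a weak nonlinearity as in [9, 10].

Let $\sigma(t)$ grow from 1 to $B^{-1/8}$ with $\dot\sigma=\sigma$, stay constant for unit time, and return to 1 with $\dot\sigma=-\sigma$. During this operation define the scaled coordinates by

$$(\bar x,\bar y)=s\sigma\,(x,y),\qquad(\bar p,\bar q)=s\sigma^{-1}(p,q).$$

While $\sigma$ varies, take $H=(\dot\sigma/\sigma)(\bar x\bar p+\bar y\bar q)$. The scaled coordinates then have no drift. On the plateau take

$$H=-B^{3/4}\,V(B^{-1/4}\bar x,\,B^{-1/4}\bar y).$$

This has bounded second and third derivatives and generates (18).

The operation lasts $O(L)$. The noise amplitude is $B^{1/8}/\sigma$ in $x,y$ and $B^{1/8}\sigma$ in $p,q$. The total noise variance in each of $p,q$ lies in $[1,2]$. By Gronwall's inequality, a fixed finite sequence of kicks and affine maps differs from its noise-free version by an error of bounded $L^4$ norm, uniformly in the starting point.

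**The cooling cycle.** Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$, and small constants $\epsilon,\delta$. For each cycle draw independent uniform parameters $u\in[0,1)$ and $\varphi\in[0,2\pi)$. With $r_j=2^{j+u}$, put

$$V_1=\delta\sum_{j\ge0}r_j^2\,\chi\Big(\frac{|x|}{r_j}\Big)\sin\Big(\varphi+\frac y{\delta r_j}\Big),$$

$$V_2=-\delta\operatorname{sgn}x\sum_{j\ge0}r_j^2\,\chi\Big(\frac{|x|}{r_j}\Big)\cos\Big(\varphi+\frac y{\delta r_j}\Big).$$

The terms have disjoint supports and $r_j\ge1$, so the second and third derivatives are bounded in terms of $\delta$. The cycle consists of five steps.

1. Kick with $V_1$.
2. Map $y\mapsto y+\delta q$.
3. Kick with $V_2$.
4. Map $(x,y)\mapsto(x-\epsilon q,\;y-\epsilon p)$.
5. Map $(x,p,y,q)\mapsto(p,\,-x,\,y/\delta,\,\delta q)$.

Two kicks separated by a drift produce a signal with nonzero mean, as in the plasma echo [13]. Step 4 uses that signal as feedback.

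Consider first the noise-free cycle. For $|x|\ge r_0$, let $r$ be the $r_j$ with $r\le|x|<2r$. Put $a=\chi(|x|/r)$ and $\vartheta=\varphi+y/\delta r$. Steps 1–3 leave $x$ unchanged and change $p$ by at most $2\delta|x|\sup|\chi'|$. They turn $q$ into

$$q+ra\cos\vartheta+\operatorname{sgn}x\;ra\sin(\vartheta+a\cos\vartheta+q/r).$$

This differs by at most $2|q|$ from

$$q^\circ=ra\big[\cos\vartheta+\operatorname{sgn}x\,\sin(\vartheta+a\cos\vartheta)\big],\qquad|q^\circ|\le2|x|.$$

For $|x|<r_0$ the kicks vanish, and we put $q^\circ=0$.

The angle $\vartheta$ is uniform, so

$$\mathbb E_\varphi\sin(\vartheta+a\cos\vartheta)=\mathbb E_\varphi[\cos\vartheta\,\sin(a\cos\vartheta)]\ge a/3.$$

For $|x|\ge2$ the number $\log_2(|x|/r)$ is uniform on $[0,1)$. Hence

$$\mathbb E_{u,\varphi}[q^\circ/x]\ge c_0:=\frac16\int_0^1\chi(2^t)^2dt>0.$$

We can therefore fix $\epsilon\le1/2$ and $\gamma>0$, independent of $\delta$, such that for $|x|\ge2$

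$$\mathbb E_{u,\varphi}(1-\epsilon q^\circ/x)^4\le1-4\epsilon c_0+C\epsilon^2\le(1-\gamma)^4.$$

Restoring the noise, the values after one cycle satisfy

$$\begin{aligned}\|x'\|&\le\|p\|+C\delta\|x\|+C_\delta,\\ \|p'\|&\le(1-\gamma)\|x\|+\|q\|+C_\delta,\\ \|q'\|&\le2\delta\,(\|x\|+\|q\|)+C_\delta.\end{aligned} \tag{19}$$

At $\delta=0$ the matrix of this recursion has spectral radius $\sqrt{1-\gamma}$. The same is true of the $5\times5$ matrix obtained when two working pairs use $(y,q)$ in turn. The idle pair receives only a noise variance $O(B^{1/4}L)$ per cycle. Fix $\delta$ so small that both spectral radii are less than one.

Repeated cycles then bring these norms below an absolute constant at a geometric rate, and keep them there. To reach time $T$ exactly, we begin by waiting for less than one period. Thus, for $n\ge2$,

$$\Delta\bar x_1\Delta\bar p_1\le Cs^2=CB^{3/4}=C\nu_*L^{1/4}. \tag{20}$$

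**Selection of rare fluctuations.** For $n\ge3$ we gain the factor $L^{-1/4}$ by waiting for a rare measurement outcome. The possibility that post-selection beats classical uncertainty bounds is noted in [7]. Here the selection is made by the flow itself, and no probability is discarded.

Put $k=\sqrt L/10$ and $m=\lceil B^{-1/50}\rceil$. The final stage will consist of $m$ attempts and last $T_2=O(mL^2)$. If $T\le T_2$, then $BT\le\nu_*$ and $H=0$ suffices. Otherwise we cool the pairs $z_1$ and $z_2$ in turn until time $T-T_2$.

From then on the working pair is $(x,p)=z_2$. Each attempt has six steps.

1. Run $\lceil C_3L\rceil$ cooling cycles, enough to contract the initial norms in (19) by $B^4$.
2. Translate $x$ by an independent variable uniform on $[-C_4,C_4]$.
3. Map $(y,q)\mapsto(y/B,\,Bq)$, using $H=\bar y\bar q$ for time $L$.
4. Kick with $V=e^{-x^2}\sin(y+\varphi)$, where $\varphi$ is a new uniform phase.
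5. Map $(y,q)\mapsto(B^2y,\,q/B^2)$, using $H=-\bar y\bar q$ for time $2L$.
6. For unit time apply

$$H=\frac\pi2\,\psi(\bar q-sB^{-2}k)\;\chi_0(|\bar z_1|^2+|\bar z_2|^2)\;(\bar x_1\bar p_2-\bar x_2\bar p_1). \tag{21}$$

Here $\psi$ rises smoothly from 0 on $(-\infty,0]$ to 1 on $[1,\infty)$. The smooth function $\chi_0$ has compact support and equals 1 on $[0,1]$. So (21) has bounded derivatives.

The drift of (21) conserves $q$ and $|z_1|^2+|z_2|^2$. Where $\psi=\chi_0=1$, it performs the exchange $(z_1,z_2)\mapsto(-z_2,z_1)$.

Induction on the attempts gives the following moment bounds. After step 1, $\|(x,p,q)\|\le C$. Before each step 6, $\|z_2\|\le C$ and $\|q\|\le CB^{-2}$. Each attempt increases $\|z_1\|$ by at most $C$. In particular $\|(z_1,z_2)\|\le Cm$ before and after every step 6.

Let $\mathcal F_j$ be the past at the start of attempt $j$. Let $G_j$ be the event that $|(x,p,q)|\le B^{-3}$ at that time. Then $\mathbb P(G_j^c)\le CB^4$. On $G_j$, the bound after step 1 also holds conditionally on $\mathcal F_j$.

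**One attempt.** We work on $G_j$, conditionally on $\mathcal F_j$. Let $(x^\circ,p^\circ)$ be the result of step 1 followed by the exact translation. For a large constant $C_4$, the density of $x^\circ$ is bounded below on $[-1,1]$. Also

$$\mathbb E\big[(1+p^{\circ2})f(x^\circ)\big]\le C\int f\qquad(f\ge0). \tag{22}$$

Let $\vartheta\in[-\pi,\pi)$ be $y+\varphi$ modulo $2\pi$ at the start of the plateau in step 4. Let $q_2$ be the value of $q$ after step 2, and let $q_*$ be $B^2$ times its value after step 5. Let $p_*$ be the value of $p$ after step 4. Then

$$q_*=Bq_2+\int_{\rm plateau}e^{-x^2}\cos(y+\varphi)\,dt+\xi,\qquad|p_*-p^\circ-\xi'|\le1. \tag{23}$$

Here $\xi$ and $\xi'$ are the accumulated noises. They are centred Gaussians with variances in $[1,3]$. The variables $(x^\circ,p^\circ)$, $\vartheta$, $\xi$, $\xi'$ are independent, and $\vartheta$ is uniform. Moreover $\xi$ is independent of the other terms in $q_*$, because $q$ does not affect $x$ or $y$ in steps 3–5.

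Define

$$D=1-e^{-x^{\circ2}}\cos\vartheta,\qquad A_j^\pm=\{\xi>k-1+D\mp1/k\},\qquad\pi_0=\mathbb P(\xi>k-1).$$

The quantity $D$ is comparable to $\min(1,\,x^{\circ2}+\vartheta^2)$, and $\pi_0\ge e^{-k^2}=B^{1/100}$. Gaussian tails satisfy

$$\mathbb P(\xi>k-1+t)\le C\pi_0e^{-kt/4}\quad(t\ge-1/k),\qquad\mathbb P(\xi>k-1+t)\ge c\pi_0\quad(t\le C/k).$$

Restricting to the disc $x^{\circ2}+\vartheta^2\le1/k$ gives

$$\mathbb P(A_j^-|\mathcal F_j)\ge\pi_1:=c\pi_0/k. \tag{24}$$

Put $E_j=kx^{\circ2}+p_*^2$. We use (22) on the disc $x^{\circ2}+\vartheta^2\le1$ and the moment bounds outside it. This gives

$$\mathbb E[E_j1_{A_j^+}|\mathcal F_j]\le C\pi_0\,\mathbb E\big[(1+kx^{\circ2}+p^{\circ2})e^{-kD/4}\,\big|\,\mathcal F_j\big]\le C\pi_0\Big(\frac1k+ke^{-ck}\Big)\le C\pi_1. \tag{25}$$

A successful attempt thus narrows $x$ by the factor $k^{-1/2}$ while $p$ stays of order one.

**All attempts.** Let $\mathcal B$ be the union of the following events, listed with bounds on their probabilities.

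- Some $G_j$ fails, or $|q_2|>B^{-1/2}$ in some attempt: $CmB^2$.
- The oscillation of $W$ over the final stage exceeds $B^{-1/50}$: $C\exp(-cB^{-1/50}/L^2)$.
- $|(z_1,z_2)|>B^{-1/4}$ at the start of some step 6: $Cm^5B$.
- $|\bar q-sB^{-2}k|\le2$ at the start of some step 6: $CmB^2/s$, since $q_*$ has bounded density.
- All $G_j$ hold and all $A_j^-$ fail: $(1-\pi_1)^m\le\exp(-cB^{-1/100}/k)$.

Hence $\mathbb P(\mathcal B)\le B^{1/2}$. By the Cauchy–Schwarz inequality,

$$\mathbb E\big[k|z_1(T)|^21_{\mathcal B}\big]\le Ckm^2B^{1/4}\le1. \tag{26}$$

Outside $\mathcal B$, the noise in $z_1$ over the final stage is $O(B^{1/10})$. The same holds for the noise in $x$ during steps 2–5, in $y$ on the plateau, and in $p$ during step 5. For the weight $1/\sigma$ this follows by integration by parts. So (23) gives

$$q_*=\xi+1-D+O(B^{1/10}).$$

Also, outside $\mathcal B$, the factor $\psi$ is identically 0 or identically 1 during each step 6, and $\chi_0=1$. An exchange takes place exactly when $q_*>k$, and its error is $O(B^{1/10})$. It must take place on $A_j^-$, and it can take place only on $A_j^+$.

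There is therefore a last exchange, in some attempt $j$, and

$$z_1(T)=-(x^\circ,p_*)+O(B^{1/10}).$$

For this $j$ the event $A_j^+$ holds, and every later $A_i^-$ fails. Successive conditioning with (24) and (25) gives

$$\begin{aligned}\mathbb E\big[(kx_1^2+p_1^2)1_{\mathcal B^c}\big]&\le1+2\sum_{j=1}^m\mathbb E\Big[E_j1_{G_j\cap A_j^+}\prod_{i>j}1_{G_i\setminus A_i^-}\Big]\\&\le1+C\sum_{j=1}^m\pi_1(1-\pi_1)^{m-j}\le C.\end{aligned}$$

Together with (26), this shows that some value of the random parameters gives $\mathbb E[kx_1^2+p_1^2]\le C$ at time $T$. For that Hamiltonian,

$$\Delta\bar x_1\Delta\bar p_1\le\frac{s^2}{2\sqrt k}\,\mathbb E[kx_1^2+p_1^2]\le CB^{3/4}L^{-1/4}.$$

With (20), this proves Theorem 2. ∎

## Conclusions

A minimal diffusion does force quantum uncertainty relations and zero point energies on a Hamiltonian phase liquid. The emergent Planck constant, however, is not proportional to the diffusion. For three or more degrees of freedom its optimal long-time order is $\nu_*$, which is set jointly by the diffusion, the stretching rate and the nonlinearity.

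For two degrees of freedom our bounds differ by the factor $L^{1/4}$. The cooling flow depends on the final time, and its fourth derivatives are not bounded uniformly in $B$, so smoother classes of flows may have a larger constant. We obtain the ground-state energy as a lower bound and make no claim about a discrete spectrum of excited levels.
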